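\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clry}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title[Planar singularities that scatter]{Planar singularities that scatter, and those that do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

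\begin{abstract}
We describe the boundary singularities of non-scattering obstacles in the plane, with no assumption on the zeros of the incident wave. For H\"older continuous contrasts, one boundary point without a tangent line rules out non-scattering energies, however rough the obstacle is. For real analytic contrasts, a non-scattering Jordan domain has analytic boundary outside finitely many points, which are of two types. The type caused by zeros of the incident wave does occur: we construct a strictly convex obstacle with constant refractive index, of class $C^1$ but not $C^{1,\alpha}$ for any $\alpha>0$, that does not scatter a Herglotz wave.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A penetrable obstacle may be invisible to a particular incident wave. For a homogeneous disc this happens at infinitely many energies. Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} found that it never happens if the obstacle has a right-angled corner, and P\"aiv\"arinta, Salo and Vesalainen \cite{PSV} proved the same for all planar corners of angle less than $\pi$. These results raise a general question: does every singularity of the boundary scatter every incident wave? We answer this question in the plane.

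Earlier results are of two kinds; see the survey \cite{CV2}. Those of the first kind allow all incident waves but prescribe the shape of the singularity. Elschner and Hu \cite{EH1,EH2} treated piecewise $C^2$ corners of arbitrary angle, as well as edges and circular cones. Li, Hu and Yang \cite{LHY} showed that a junction of two analytic arcs scatters even if only a high order derivative jumps there. Salo and Shahgholian \cite{SS2} proved that a convex or piecewise $C^1$ planar obstacle scatters unless it is $C^1$.

Results of the second kind allow general singularities but restrict the incident wave. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS1} observed that the boundary of a non-scattering obstacle is a free boundary. For a Lipschitz obstacle with analytic contrast, it follows that the boundary is analytic near each point \emph{where the incident wave does not vanish}. Without the Lipschitz condition inward cusps are possible \cite{SS1,KLSS}. Conditional results for particular cusps are given in \cite{HV}.

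The nonvanishing condition is a real restriction. The incident wave is one of the unknowns, and its nodal set may pass through the singular point. The right hand side of the free boundary problem then changes sign, and the theory of the obstacle problem \cite{PSU} does not apply. The removal of this condition is posed as a problem in \cite{SS2}, where the following three questions are left open already for the model
\begin{equation}\label{model}
\Delta u=y\,\chi_D,\qquad u=0\ \text{ outside }D,
\end{equation}
near a boundary point $0$ of a Lipschitz domain $D$ in the $(x,y)$-plane. Is the blowup limit unique? Is $\p D$ of class $C^1$? If it is $C^1$, must it be $C^{1,\alpha}$, smooth or analytic? We will see that the answers are yes, yes and no, for the model and for the scattering problem.

\subsection{Non-scattering energies}

We identify $\mR^2$ with $\mC$ and write $z=x+iy$. An \emph{obstacle} is a bounded open set $D$ which is the interior of its closure and for which $\mC\setminus\ol D$ is connected. Every Jordan domain is an obstacle. We consider potentials
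\[
V=\chi_D\varphi,\qquad \varphi\in L^\infty(\mR^2)\ \text{real valued}.
\]
An \emph{incident wave} of energy $\lambda>0$ is a solution $v\not\equiv0$ of $(\Delta+\lambda)v=0$ in $\mR^2$. Its \emph{scattered wave} is the outgoing solution of
\begin{equation}\label{scattered}
(\Delta+\lambda-V)u=Vv\quad\text{in }\mR^2 .
\end{equation}

\begin{definition}
The wave $v$ \emph{does not scatter} if the far field pattern of $u$ is zero. If such a wave exists, $\lambda$ is a \emph{non-scattering energy} for $V$.
\end{definition}

By Rellich's lemma and unique continuation \cite{CK}, $v$ does not scatter exactly when \eqref{scattered} has a solution that vanishes outside $\ol D$. Passing to the real or imaginary part, we can then take $u$ and $v$ to be real. In \cite{PSV} only Herglotz waves are admitted as incident waves. Our example uses a Herglotz wave, so all the results hold with either convention. Acoustic scattering at wavenumber $k$ by a medium of refractive index $n$ is the case $\lambda=k^2$, $V=k^2(1-n^2)$.

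\subsection{Main results}

The first theorem assumes no regularity of the obstacle.

\begin{definition}
A point $z_0\in\p D$ is \emph{flat} if there is a unit vector $e$ such that for each $\eps>0$, in some neighbourhood of $z_0$,
\[
\p D\subset\{|(z-z_0)\cdot e|\le\eps|z-z_0|\},\qquad
D\supset\{(z-z_0)\cdot e>\eps|z-z_0|\}.
\]
\end{definition}

Thus $\p D$ has a tangent line at a flat point, and $D$ fills at least one side of it. Corners, outward cusps, spiral points and points where the boundary oscillates between different directions are not flat. Inward cusps are flat.

\begin{thm}\label{thm1}
Let $D$ be an obstacle and let $z_0\in\p D$ be a point that is not flat. Assume that $\varphi$ is H\"older continuous near $z_0$ and $\varphi(z_0)\ne0$. Then $V=\chi_D\varphi$ has no non-scattering energies.
\end{thm}

For example, a homogeneous von Koch snowflake scatters every incident wave at every energy. For analytic contrasts much more is true.

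\begin{thm}\label{thm2}
Let $D$ be a Jordan domain, and let $\varphi$ be real analytic and nonvanishing near $\p D$. Assume that a real incident wave $v$ does not scatter. Then $\p D$ is a piecewise $C^1$ curve which is real analytic outside a finite set. At each point $z_0$ where it is not real analytic, one of the following holds.
\begin{enumerate}
\item[(a)] $D$ has an inward cusp at $z_0$, that is, the interior angle is $2\pi$.
\item[(b)] $\p D$ is $C^1$ near $z_0$, and $v$ vanishes on an analytic arc through $z_0$. In a conformal coordinate centred at $z_0$ in which this arc is the real axis, $\p D$ is a graph
\begin{equation}\label{typeb}
y=\pm\,x^{j-1}|x|^{1+o(1)}\qquad\text{as }x\to0,
\end{equation}
where $j\geq1$ is an integer.
\end{enumerate}
\end{thm}

In case (b) the boundary has contact of order $j$ with a nodal arc, but its sign pattern is opposite to that of $x^j$. By Taylor's formula it is not $C^{j,\alpha}$ for any $\alpha>0$.

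\begin{clry}
In the situation of Theorem \ref{thm2}, if $D$ is a Lipschitz domain then $\p D$ is $C^1$, and if $\p D$ is $C^\infty$ then it is real analytic.
\end{clry}

The last theorem shows that case (b) occurs in its most singular form $j=1$, even for homogeneous convex obstacles. Here $J_l$ are the Bessel functions and $(r,\theta)$ are polar coordinates.

\begin{thm}\label{thm3}
Let $k\neq\kappa_0$ be positive zeros of $J_0$. For every sufficiently small $\eps>0$ there are a number $\kappa$ with $|\kappa-\kappa_0|\le\eps^2$ and a strictly convex $C^1$ domain $D$ with the following properties.
\begin{enumerate}
\item[(i)] The potential $(k^2-\kappa^2)\chi_D$ does not scatter the Herglotz wave
\begin{equation}\label{wave}
v=J_0(kr)+\tfrac14k^2\eps^2J_2(kr)\cos2\theta .
\end{equation}
\item[(ii)] The boundary $\p D$ is real analytic except at two points. In suitable Cartesian coordinates centred at either of them, it is a graph
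\begin{equation}\label{loggraph}
y=\Bigl(\frac\pi2+o(1)\Bigr)\frac{|x|}{\log(1/|x|)}\qquad\text{as }x\to0 .
\end{equation}
\end{enumerate}
\end{thm}

In acoustic terms, $D$ has the constant refractive index $\kappa/k$. The theorem shows that the nonvanishing condition in \cite{CV,SS1} cannot be dropped. It also shows that the conclusion $C^1$, in the corollary above and in the result of \cite{SS2} on convex obstacles, cannot be improved to $C^{1,\alpha}$.

\begin{remark}
The proofs of Theorems \ref{thm1} and \ref{thm2} are local, and they apply to \eqref{model} with $y$ replaced by any nonzero real harmonic polynomial. For \eqref{model} every $j\geq1$ occurs. Indeed, the function
\[
\psi(t)=t+t^j\bigl(i-\tfrac2\pi\log t\bigr)
\]
has $\re\psi'>0$ in a small upper half-disc, and it maps this half-disc conformally onto a domain $D$ which is $C^1$ near $0$. For real $t$ we have $\im\psi(t)=t^{j-1}|t|$. Hence $\frac i4\bigl(\psi^{-1}(z)^{2j}-y^2\bigr)$ vanishes on $\p D$ near $0$. Its $\db$-derivative is the real function $y/4$, so it equals $\p u$ for a real solution $u$ of \eqref{model}.
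\end{remark}

\subsection{Structure of argument}

In Section \ref{sec_blowup} we rescale the scattered wave at a boundary point and show that each limit is supported in a half-plane or in the whole plane. For Lipschitz domains the limits were classified in \cite{SS2}, and we follow that paper in using the monotonicity formula of Weiss \cite{Weiss}. For general obstacles we need different growth and nondegeneracy estimates. The main point is to exclude thin parts of $D$ along the nodal lines of $v$.

Section \ref{sec_holder} proves that the limit is unique, which gives Theorem \ref{thm1}. The direction of the boundary at each scale is recorded by a holomorphic function in $D$ whose boundary values lie close to a fixed curve. A harmonic measure estimate prevents this function from drifting along the curve.

Theorem \ref{thm2} is proved in Section \ref{sec_analytic}. Its model is the theorem of Sakai \cite{Sakai} on boundaries with a Schwarz function, which corresponds to $\Delta u=\chi_D$. Vardakis and Volberg \cite{VV} studied boundaries on which a more general analytic function of $z$ and $\bar z$ has a holomorphic extension. We construct an almost holomorphic function whose boundary values are $y$, or $y^2$ when the boundary is tangent to a nodal arc $\{y=0\}$. In the second case its square root equals $\pm y$ on each side of the point. If the two signs agree we obtain a Schwarz function from a Volterra equation, an idea that goes back to Lewy \cite{Lewy}. If they differ we obtain \eqref{typeb} or a cusp. Conformal and quasiconformal maps were used to isolate the branch points of other free boundaries in \cite{DSV}.

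In Section \ref{sec_example} we reverse this analysis to prove Theorem \ref{thm3}. We perturb a non-scattering disc whose entire boundary is nodal, and we impose different signs on the two sides in a fixed point argument.

The methods are two-dimensional. We also note that for contrasts that are not analytic, we make no claim that the tangent line depends continuously on the point.

\section{Blowup limits}\label{sec_blowup}

\subsection{The local problem}

Sections \ref{sec_blowup}--\ref{sec_analytic} concern the following situation. The set $D$ is open, $0\in\p D$, and $\mC\setminus D$ meets every small circle centred at $0$. Near $0$, a real function $u\in C^1$ satisfies
\begin{equation}\label{local}
(\Delta+q)u=\varphi v\chi_D,\qquad u=|\nabla u|=0\ \text{ outside }D .
\end{equation}
Here all functions are real, $q$ is bounded, $\varphi$ is H\"older continuous with $\varphi(0)\ne0$, and $v\not\equiv0$ is real analytic and solves $(\Delta+q_0)v=0$ for some bounded $q_0$.

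A wave that does not scatter gives such a solution, with $q=\lambda-\varphi$ and $q_0=\lambda$, at any boundary point where $\varphi$ is as above. Indeed, $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\mC\setminus D$ is the closure of a connected unbounded open set in which $u=0$.

The lowest order part of the Taylor series of $v$ is harmonic. Therefore
\[
\varphi v=H+O(|z|^{m+\alpha}),
\]
where $0<\alpha<1$ and $H\not\equiv0$ is a harmonic homogeneous polynomial of degree $m\geq0$. After a rotation and multiplication by a constant, $H=4(z^m+\bar z^m)$. We use the Wirtinger derivatives $\p,\db$, so that $\Delta=4\p\db$. Put
\[
\gamma(\sigma)=\sigma+\frac{\sigma^{m+1}}{m+1},\qquad\text{so that}\qquad
\db\bigl(z^{m+1}\gamma(\bar z/z)\bigr)=H/4 .
\]
The function $\gamma$ is injective on $S^1$. This is clear for $m=0$. For $m\geq1$ its difference quotient at distinct $a,b\in S^1$ is $1+\frac1{m+1}\sum_{l=0}^ma^lb^{m-l}$, and the sum has modulus less than $m+1$.

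For $\sigma\in S^1$ let $\ell_\sigma$ be the line $\{\bar z=\sigma z\}$. Write $B_r=B(0,r)$ and $u_r(z)=r^{-m-2}u(rz)$. The purpose of this section is to prove the next result.

\begin{prop}\label{prop_blowup}
Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}\to u_0$ in $C^1_{\rm loc}(\mC)$. There are $\sigma\in S^1$ and a set $\Omega_0$, consisting of one or both of the open half-planes bounded by $\ell_\sigma$, such that:
\begin{enumerate}
\item[(i)] $\p u_0=z^{m+1}(\gamma(\bar z/z)-\gamma(\sigma))$ in $\Omega_0$, and $u_0=0$ outside $\Omega_0$;
\item[(ii)] each compact subset of $\Omega_0$ is contained in $D/r_j$ for large $j$, and each compact subset of $\mC\setminus\ol\Omega_0$ is disjoint from $D/r_j$ for large $j$.
\end{enumerate}
\end{prop}

\subsection{Growth and nondegeneracy}

\begin{lemma}\label{lemma_growth}
Near $0$ one has $|u|+|z||\nabla u|\le C|z|^{m+2}$.
\end{lemma}

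\begin{proof}
Let $M(r)=\sup_{B_r}|\p u|$. Then $|u|\le2rM(r)$ and $|\Delta u|\le C(r^m+rM(r))$ in $B_r$. Using the Cauchy transform, write $\p u=F+T$ in $B_r$, where $F$ is holomorphic and
\[
\norm T_\infty\le C(r^{m+1}+r^2M(r)).
\]
Let $F_0$ be the Taylor polynomial of $F$ of degree $m+1$. For $0<\vartheta\le1/2$ we have $|F-F_0|\le C\vartheta^{m+2}\norm F_\infty$ in $\ol B_{\vartheta r}$. The function $\p u$ has a zero on each of the circles $|z|=l\vartheta r/(m+2)$, $1\le l\le m+2$. Lagrange interpolation at these points gives $|F_0|\le C(\norm T_\infty+\vartheta^{m+2}\norm F_\infty)$ in $B_{\vartheta r}$. Hence
\[
M(\vartheta r)\le C(\vartheta^{m+2}+r^2)M(r)+Cr^{m+1},
\]
with $C$ independent of $\vartheta$. Fix $\vartheta$ so that $C(\vartheta^{m+2}+r^2)\le\vartheta^{m+1}/2$ for small $r$. Iteration gives $M(r)\le Cr^{m+1}$.
\end{proof}

We recall the classical nondegeneracy estimate (compare \cite[Chapter 3]{PSU}). Suppose that $w\in C^1(B(\zeta,2))$ vanishes outside an open set $D'\ni\zeta$, and that $\Delta w=F\chi_{D'}$ with $F\geq\Lambda>0$ or $F\le-\Lambda$. Then
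\begin{equation}\label{nondeg}
\sup_{B(\zeta,1)}|w|\geq\Lambda/32 .
\end{equation}
To see this, assume $F\geq\Lambda$. If $B(\zeta,1/2)\subset D'$, apply the mean value inequality to $w-\Lambda|\cdot-\zeta|^2/4$. Otherwise the nonconstant subharmonic function $w$ has a zero in $B(\zeta,1/2)$, so it is positive at some point $\zeta'$ of this disc. Then apply the maximum principle to $w-\Lambda|\cdot-\zeta'|^2/4$ in $D'\cap B(\zeta',1/2)$.

The next lemma replaces \eqref{nondeg} when the right hand side changes sign.

\begin{lemma}\label{lemma_cleanup}
Let $D_j$ be open sets, and suppose that in a closed disc $B$
\[
(\Delta+q_j)u_j=a_jv_j\chi_{D_j},\qquad u_j=0\ \text{ outside }D_j .
\]
Assume that the $q_j$ are uniformly bounded, $a_j\to1$ and $u_j\to0$ uniformly, and $v_j\to v_\infty$ in $C^1(B)$, where $|v_\infty|+|\nabla v_\infty|>0$. Then for large $j$ the set $D_j$ does not meet the concentric disc of half the radius.
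\end{lemma}

\begin{proof}
We may take $B=\ol B_1$. Suppose that $D_j$ meets $B_{1/2}$ along a subsequence. For large $j$ the zero set of $v_j$ has no interior, so $u_j\not\equiv0$ in $B_{1/2}$. Put
\[
A(r)=\max_{\ol B_r}|u_j|^{1/3},\qquad K_j=\frac1{4A(1)}\to\infty,
\]
and define $\rho_0=1$, $\rho_{l+1}=\rho_l-K_jA(\rho_l)$. If $A(\rho_{l+1})\le A(\rho_l)/2$ for all $l$, then $\rho_l\geq1/2$ and $A(\rho_l)\to0$, which is impossible. Take the first $l$ for which this inequality fails, and let $\delta_j=A(\rho_l)\to0$. We obtain a point $z_j$ with
\[
|u_j(z_j)|\geq\delta_j^3/8,\qquad |u_j|\le\delta_j^3\ \text{ in }B(z_j,K_j\delta_j)\subset B .
\]
Let $w_j(\zeta)=\delta_j^{-3}u_j(z_j+\delta_j\zeta)$ and $h_j(\zeta)=\delta_j^{-1}v_j(z_j+\delta_j\zeta)$, and let $D_j'$ be the rescaled set. In $B_{K_j}$ we have $|w_j|\le1$, $|\nabla h_j|\le C$ and
\[
\Delta w_j=\bigl((1+o(1))h_j+o(1)\bigr)\chi_{D_j'} .
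\]
By \eqref{nondeg}, $|h_j|\le C$ in $D_j'\cap B_{K_j-2}$. This applies at $\zeta=0$, so $v_j(z_j)\to0$ and $|\nabla v_j(z_j)|$ stays away from zero. Along a subsequence, $h_j$ therefore converges to a nonconstant affine function. After a rigid motion this function is $cy$ with $c>0$.

Along a further subsequence, $w_j$ converges locally uniformly to a bounded function $w\not\equiv0$, supported in a strip $|y|\le C$, with $\Delta w=cy\chi$ for some function $0\le\chi\le1$. The bounded function $J(x)=\int yw(x,y)\,dy$ satisfies
\[
J''=c\int y^2\chi\,dy\geq0 .
\]
It is thus constant, so $\chi=0$. Then $w$ is harmonic and supported in a strip, which contradicts $w\not\equiv0$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Proposition \ref{prop_blowup}]
By Lemma \ref{lemma_growth}, $\Delta u_r=(H+O(r^\alpha))\chi_{D/r}$ on compact sets, and the family $u_r$ is precompact in $C^1_{\rm loc}$. The Weiss energy
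\[
\mathcal W(r)=\int_{B_1}(|\nabla u_r|^2+2Hu_r)-(m+2)\int_{\p B_1}u_r^2
\]
is bounded. The function $\dot u_r=r\p_ru_r=z\cdot\nabla u_r-(m+2)u_r$ is bounded in $B_1$ and vanishes outside $D/r$. Integration by parts gives
\[
r\mathcal W'(r)=2\int_{B_1}(H-\Delta u_r)\dot u_r+2\int_{\p B_1}\dot u_r^2
=O(r^\alpha)+2\int_{\p B_1}\dot u_r^2 .
\]
Thus $r^{-1}\int_{\p B_1}\dot u_r^2$ is integrable near $r=0$, and every limit $u_0$ is homogeneous of degree $m+2$.

The closed cone $Z=\{\nabla u_0=0\}$ contains a ray, since $\nabla u$ has a zero on each small circle. By Euler's identity $u_0=0$ on $Z$. Compact subsets of $\mC\setminus Z$ lie in $D/r_j$ for large $j$, so $\Delta u_0=H$ outside $Z$. Since $|H|+|\nabla H|>0$ away from $0$, Lemma \ref{lemma_cleanup} shows that compact subsets of $(\operatorname{int}Z)\setminus\{0\}$ are disjoint from $D/r_j$ for large $j$.

Let $S$ be a component of $\mC\setminus Z$. It is an open sector. The function $\gamma(\bar z/z)-z^{-m-1}\p u_0$ is holomorphic in $S$ and homogeneous of degree zero, hence constant. The constant is $\gamma(\sigma)$, where $\sigma$ is the value of $\bar z/z$ on a boundary ray of $S$. This gives the formula in (i) on $\ol S$. As $\gamma$ is injective, the zeros of $\p u_0$ in $\ol S$ are exactly the points of $\ell_\sigma\cap\ol S$. Therefore $S$ is a half-plane bounded by $\ell_\sigma$.

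We can take $\Omega_0=\mC\setminus Z$ once we know that $Z\neq\mC$. If $Z=\mC$, then $D$ misses a neighbourhood of $\p B_r$ for $r=r_j$ and large $j$. Let $D'=D\cap B_r$, which is nonempty, and $u'=u\chi_{B_r}\in H^2_0(B_r)$. We have $(\Delta+q)u'=\varphi v\chi_{D'}$, so $\norm{u'}_{L^2}\le Cr^2\norm v_{L^2(D')}$ by the Poincar\'e inequality. Testing the equation with $v$ gives
\[
\Bigl|\int_{D'}\varphi v^2\Bigr|=\Bigl|\int_{D'}(q-q_0)u'v\Bigr|\le Cr^2\int_{D'}v^2 .
\]
For small $r$ this contradicts $\varphi(0)\ne0$.
\end{proof}

\section{The H\"older case}\label{sec_holder}

Theorem \ref{thm1} is a consequence of the following statement.

\begin{prop}\label{prop_unique}
The line $\ell_\sigma$, the set $\Omega_0$ and the limit $u_0$ in Proposition \ref{prop_blowup} do not depend on the sequence $r_j$, and $0$ is a flat point of $\p D$.
\end{prop}

We use Beurling's projection theorem \cite[Section III.9]{GM} in the following form. Let $G$ be an open subset of $\{r/A<|z|<Ar\}$ that contains no circle centred at $0$. Then, seen from a point of $G$ with $|z|=r$, each of the circles $|z|=r/A$ and $|z|=Ar$ has harmonic measure at most $CA^{-1/2}$ in $G$, where $C$ is absolute. We fix $A\geq2$ with $CA^{-1/2}\le1/4$ and put $r_k=A^{-k}$.

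\begin{proof}
Consider $\Phi=\gamma(\bar z/z)-z^{-m-1}\p u$. In $D$, near $0$,
\[
\db\Phi=\tfrac14z^{-m-1}(H-\Delta u)=O(|z|^{\alpha-1}).
\]
The right hand side, extended by zero, is in $L^p$ for some $p>2$. Its Cauchy transform $T$ is therefore in $C^\beta$ for some $\beta>0$. The function $\Psi=\Phi-T+T(0)$ is holomorphic in $D$ and continuous on $\ol D\setminus\{0\}$, near $0$. With $\Gamma=\gamma(S^1)$ we have
\begin{equation}\label{nearcurve}
\dist(\Psi(z),\Gamma)\le C|z|^\beta,\qquad z\in\p D\setminus\{0\}.
\end{equation}

By Proposition \ref{prop_blowup} and compactness there are $\sigma_k\in S^1$ and $\eps_k\to0$ such that the following holds in the annulus $r_{k+2}\le|z|\le r_{k-2}$. The boundary $\p D$ lies within distance $\eps_kr_k$ of $\ell_{\sigma_k}$, at least one of the two remaining parts of the annulus lies in $D$, and
\[
|\Psi-c_k|\le\eps_k\ \text{ on }\ol D,\qquad\text{where }c_k=\gamma(\sigma_k).
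\]
Consecutive annuli overlap, so $c_{k+1}-c_k\to0$ and $\sigma_{k+1}-\sigma_k\to0$. For large $k$ we can thus choose inductively points $z_k\in D$ on the normal of $\ell_{\sigma_k}$, with $|z_k|=r_k$, such that the $(r_{k+1}/4)$-neighbourhood of the segment $[z_k,z_{k+1}]$ lies in $D$.

Suppose that $(\sigma_k)$ does not converge. Its set of limit points is connected, so it contains a point $\sigma_*$ with $\gamma'(\sigma_*)\ne0$. Put $c_*=\gamma(\sigma_*)$. For small $\varrho>0$ there is a bi-Lipschitz conformal map $\Lambda$ on $B(c_*,4\varrho)$ which is real on $\Gamma$. Decreasing $\varrho$, we may assume that $c_k\notin B(c_*,\varrho)$ infinitely often. There are then arbitrarily large $k_1<k_2$ with
\begin{equation}\label{drift}
|c_{k_2}-c_{k_1}|\geq\varrho/2,\qquad |c_k-c_*|<2\varrho\ \text{ for }k_1-2\le k\le k_2+2 .
\end{equation}
Below, $o(1)$ refers to $k_1\to\infty$.

The function $h=\im(\Lambda\circ\Psi)$ is defined on $\ol D\cap\{r_{k_2+2}\le|z|\le r_{k_1-2}\}$ and is harmonic in $D$. It is uniformly $o(1)$, and $|h|\le C|z|^\beta$ on $\p D$ by \eqref{nearcurve}. Let $M_k$ be the maximum of $|h|$ on $\ol D\cap\{|z|=r_k\}$. By the choice of $A$,
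\[
M_k\le\tfrac14(M_{k-1}+M_{k+1})+Cr_k^\beta,\qquad k_1-1\le k\le k_2+1 .
\]
Summing these inequalities, we obtain
\[
\sum_{k=k_1-1}^{k_2+1}M_k\le\tfrac12(M_{k_1-2}+M_{k_2+2})+Cr_{k_1}^\beta=o(1).
\]
Now $|(\Lambda\circ\Psi)'|=|\nabla h|$. The maximum principle and the interior gradient estimate along $[z_k,z_{k+1}]$ give
\[
|\Lambda(\Psi(z_{k+1}))-\Lambda(\Psi(z_k))|\le C(M_{k-1}+M_{k+2}+r_k^\beta),\qquad k_1\le k<k_2 .
\]
Hence $c_{k_2}-c_{k_1}=o(1)$, contrary to \eqref{drift}.

So $\sigma_k$ converges to some $\sigma$. Blowup limits are homogeneous, and every small radius is comparable to some $r_k$, so all limits have the same line $\ell_\sigma$. By Proposition \ref{prop_blowup}(ii), for every $\eps>0$ the two sectors forming $\{\dist(z,\ell_\sigma)>\eps|z|\}$ do not meet $\p D$ near $0$. Near $0$, each of them therefore lies in $D$ or outside $D$, and at least one lies in $D$. This proves flatness, and it determines $\Omega_0$ and $u_0$.
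\end{proof}

\section{The analytic case}\label{sec_analytic}

Since $\p D$ is compact, Theorem \ref{thm2} follows from its local version.

\begin{prop}\label{prop_analytic}
In \eqref{local}, assume that $D$ is a Jordan domain and that $q$ and $\varphi$ are real analytic near $0$. Then near $0$ the set $\p D\setminus\{0\}$ consists of two regular analytic arcs, each of class $C^1$ up to $0$. Either $\p D$ is a regular analytic arc near $0$, or one of {\rm(a)} and {\rm(b)} in Theorem \ref{thm2} holds at $0$.
\end{prop}

\subsection{Normalization}

By Proposition \ref{prop_unique}, all points of $\p D$ near $0$ are flat. Each of the two arcs of $\p D$ issuing from such a point has a tangent ray there, and the interior angle is $\pi$ or $2\pi$. Let $\nu\pi$ be the angle at $0$. Let $\psi$ map the upper half-plane conformally onto $D$, with $\psi(0)=0$. It extends to a homeomorphism of the closures. Lindel\"of's theorem \cite[Theorem 3.7]{Pom} states that at a corner $\psi(t_0)$ of interior angle $\nu_0\pi$, the argument of $(\psi(t)-\psi(t_0))/(t-t_0)^{\nu_0}$ has a limit as $t\to t_0$. We drop the normalization of $H$ and rotate so that
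\begin{equation}\label{lindelof}
\arg(\psi(t)/t^\nu)\to0\qquad\text{as }t\to0 .
\end{equation}
The tangent line is now the real axis.

Put $d=2$ if $H$ vanishes on the real axis, and $d=1$ otherwise. Suppose $d=2$. Then $H(1,s)$ has a simple zero at $s=0$. The implicit function theorem for $x^{-m}v(x,xs)$ gives an analytic arc through $0$, tangent to the real axis, on which $v=0$. We map it onto the real axis by a conformal change of variables $z+O(z^2)$. This multiplies $q$ and $\varphi$ by a positive analytic function, and it affects neither the blowup limit nor \eqref{lindelof}. In both cases we now have
\[
f:=\varphi v=y^{d-1}f_1,\qquad f_1|_{y=0}=cx^M+O(x^{M+1}),\qquad c\neq0,
\]
where $M=m+1-d$, and $f_1=O(|z|^M)$ is analytic. From here on everything takes place near $0$.

Let $U$ be the analytic solution of $(\Delta+q)U=f$ with zero Cauchy data on the real axis, and put $W=U-u$. Then $(\Delta+q)W=0$ in $D$. The lowest order part of the Taylor series of $U$ has Laplacian $H$ and zero Cauchy data on the real axis, so it agrees with $u_0$ in $\Omega_0$. Hence
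\begin{equation}\label{Wsmall}
|W|+|z||\nabla W|=o(|z|^{m+2})\quad\text{in }\ol D .
\end{equation}
Let $p$ be a real analytic solution of $(\Delta+q)p=0$ with $p(0)=1$, and put $G=\p(W/p)$. The equation $\operatorname{div}(p^2\nabla(W/p))=0$ reads
\begin{equation}\label{Geq}
\db G=-\frac{\db p}{p}\,G-\frac{\p p}{p}\,\ol G\quad\text{in }D .
\end{equation}
On $\p D$ we have $G=\p(U/p)=y^db$. Here $b=O(|z|^M)$ is a complex valued real analytic function with
\[
b|_{y=0}=c_0x^M+O(x^{M+1}),\qquad c_0=-\frac{ic}{2d}.
\]
Define $E=G/(c_0z^M)$ and $b_1=b/(c_0z^M)$. Then
\begin{equation}\label{Eprop}
E=o(|z|^d)\ \text{ in }\ol D,\qquad |\db E|\le C|E|\ \text{ in }D,\qquad E=y^db_1\ \text{ on }\p D .
\end{equation}
Moreover $|\nabla b_1|\le C/|z|$ and $|b_1-1|\le C(|y|/|z|+|z|)$. Thus $b_1\to1$ along $\p D$, and $|b_1-1|<1/2$ in a truncated double sector $\Sigma$ around the real axis.

\subsection{Contact with the nodal arc}

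\begin{lemma}\label{lemma_factor}
Let $d=2$. Either $\p D$ coincides with the real axis near $0$, or $E$ has no zeros in $\ol D\setminus\{0\}$ near $0$.
\end{lemma}

\begin{proof}
We use the similarity principle \cite{Vekua}. Taking the Cauchy transform of the bounded function $\db E/E$, defined to be zero outside $D$ and where $E=0$, we get $\sigma\in C^{1/2}$ with $\sigma(0)=0$ such that $e^{-\sigma}E$ is holomorphic in $D$. For small real $t$ let
\[
\vartheta(t)=\arg(b_1e^{-\sigma})(\psi(t)),\qquad\vartheta(0)=0,
\]
and extend $\vartheta$ to a compactly supported continuous function on $\mR$. Let $L$ be holomorphic in the upper half-plane, with $\im L$ equal to the Poisson integral of $\vartheta$. By Zygmund's theorem on conjugates of continuous functions \cite[Chapter III]{Garnett}, $e^{-L}$ is locally in every Hardy class $H^p$, $p<\infty$. The same is then true of $R=e^{-L}\cdot(e^{-\sigma}E)\circ\psi$. By \eqref{Eprop}, $R$ has nonnegative boundary values almost everywhere near $0$. It therefore extends holomorphically across the real axis.

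If $R\equiv0$, then $y=0$ on $\p D$ near $0$, which is the first alternative. Otherwise
\begin{equation}\label{factor}
E(\psi(t))=t^{2j}R_1(t)\,e^{L(t)+\sigma(\psi(t))},\qquad R_1(0)>0,
\end{equation}
with $R_1$ holomorphic near $0$ and $j\geq0$ an integer. In particular $E$ has no zeros in $D$ near $0$.

If the imaginary part of a holomorphic function has a limit at a real point $t_0$, then by the gradient estimate its real part at $t_0+ia$ is $o(\log(1/a))$ as $a\downarrow0$. For small real $t_0$ this gives $|e^{L(t_0+ia)}|=a^{o(1)}$. Together with Lindel\"of's theorem it also gives $|\psi(t_0+ia)-\psi(t_0)|\le a^{1/2}$ for small $a$. Suppose that $E(\psi(t_0))=0$. Since $u\in C^{1,1/2}$, or by \eqref{Eprop} if $t_0=0$, we get $|E(\psi(t_0+ia))|\le Ca^{1/4}$. Hence $R(t_0)=0$. This excludes $t_0\neq0$, and it shows that $j\geq1$.
\end{proof}

In the first alternative Proposition \ref{prop_analytic} holds, so we assume the second when $d=2$. Then $E$ has a continuous square root on $\ol D$ near $0$, and $y\ne0$ on $\p D\setminus\{0\}$. For both values of $d$ we define
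\[
Y=E^{1/d}b_1^{-1/d}\quad\text{on }\ol D\cap\Sigma .
\]
We have $Y=o(|z|)$, and there are signs $\eps_\pm\in\{1,-1\}$ such that
\begin{equation}\label{signs}
Y=\eps_\pm y\quad\text{at the points }\psi(t),\ \pm t>0 .
\end{equation}
If $d=1$, both signs are $1$. If $d=2$, we choose the root so that $\eps_+=1$. Since $Y^d=G/b$, equation \eqref{Geq} gives
\begin{equation}\label{Yeq}
\db Y=K(z,Y):=a_1(z)Y+a_2(z)\,\ol Y^{\,d}/Y^{d-1},
\end{equation}
where $|a_l|+|z||\nabla a_l|\le C/|z|$ in $\Sigma$. Note that $Y\mapsto\ol Y^{\,2}/Y$ is Lipschitz.

\subsection{Differentiability of the conformal map}

Let
\[
Q_\delta=\{t:0<|t|\le\delta,\ \im t\geq0\}.
\]

\begin{lemma}\label{lemma_c1}
For small $\delta$ we have $\psi\in C^1(Q_\delta)$, and $t\psi'(t)/\psi(t)\to\nu$ as $t\to0$ in $Q_\delta$.
\end{lemma}

\begin{proof}
For $\tau\downarrow0$ put
\[
\psi_\tau(t)=\frac{\psi(\tau t)}{|\psi(i\tau)|},\qquad Y_\tau(t)=\frac{Y(\psi(\tau t))}{|\psi(i\tau)|}.
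\]
By \eqref{lindelof} and the gradient estimate, $\psi_\tau\to t^\nu$ locally uniformly in the open half-plane, and $|\psi_\tau(t)|\le C(\im t)^{-1/8}$ for $1/2\le|t|\le2$. It suffices to prove convergence in $C^1$ up to the real axis near $t=\pm1$.

Take a half-disc centred at $\pm1$, so small that $\psi(\tau t)\in\Sigma$ on it for all small $\tau$. By \eqref{signs}, both $Y_\tau$ and $X_\tau=\psi_\tau-i\eps_\pm Y_\tau$ are real on the diameter. By \eqref{Yeq},
\[
\db Y_\tau=K_\tau\ol{\psi_\tau'},\qquad\db X_\tau=-i\eps_\pm K_\tau\ol{\psi_\tau'},\qquad
\psi_\tau'=\p X_\tau+i\eps_\pm\p Y_\tau,
\]
where $K_\tau(t)$ is the value of $K(z,Y(z))$ at $z=\psi(\tau t)$. Since $Y=o(|z|)$, we have $K_\tau\to0$ uniformly.

Extend $Z=(X_\tau,Y_\tau)$ to the whole disc by $Z(\bar t)=\ol{Z(t)}$. The extension is continuous, and it is bounded in $L^4$ uniformly in $\tau$. As $\psi_\tau'\in L^2$, we have $\db Z\in L^2$ and so $Z\in W^{1,2}_{\rm loc}$. Moreover $\db Z=\mathcal M\,\p Z$, where $\mathcal M(t)$ is real linear with norm $O(|K_\tau|)$. Let $\chi$ be a cutoff function and let $\mathcal S$ be the Beurling transform, which maps $\db(\chi Z)$ to $\p(\chi Z)$. After cutting $\mathcal M$ off outside the support of $\chi$, we have
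\begin{equation}\label{neumann}
(I-\mathcal M\mathcal S)\,\db(\chi Z)=Z\,\db\chi-\mathcal M(Z\,\p\chi).
\end{equation}
The operator $\mathcal S$ is bounded on $L^2$ and $L^4$. By a Neumann series, $Z$ is bounded in $W^{1,4}\subset C^{1/2}$ on a smaller disc.

It follows that $\psi_\tau\to t^\nu$ uniformly on the smaller half-disc. By the bounds for $a_l$, the function $K_\tau$ is bounded in $C^{1/2}$ there, so it tends to zero in $C^{1/4}$. The operator $\mathcal S$ also preserves, for functions supported in a fixed disc, $C^{1/4}$ regularity up to the boundary in each of the two half-planes \cite[Chapter I]{Vekua}. Using \eqref{neumann} again, with a smaller cutoff, we find that $Z$ is bounded in $C^{1,1/4}$ on a closed half-disc. The required convergence follows.
\end{proof}

We record some consequences. By \eqref{lindelof}, $\arg\psi'(t)=(\nu-1)\arg t+o(1)$. So both arcs of $\p D$ are $C^1$ up to $0$, and $\p D$ is $C^1$ near $0$ if $\nu=1$. Also $|\psi(t)|=|t|^{\nu+o(1)}$. For $z=\psi(t)$ we write $\int_0^z$ for integration along the path $\psi(at)$, $0\le a\le1$. This path has length at most $C|z|$, and it lies in $\p D$ when $z\in\p D$. The images of the semicircles $|t|=a$ have length tending to zero with $a$. Hence, for a bounded closed form in $D$, the integral $\int_0^z$ is a primitive.

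Let $d=2$. By Lemma \ref{lemma_c1}, the functions $\vartheta(\tau t)$ are bounded in $C^{1/2}$ on the real set $1/4\le|t|\le4$ as $\tau\to0$. Also $\im L(\tau t)\to0$ uniformly for $|t|\le4$. By Privalov's theorem, $L(\tau t)-L(i\tau)\to0$ uniformly on $\{1/2\le|t|\le2,\ \im t\geq0\}$. Since $j\geq1$, \eqref{factor} now gives
\begin{equation}\label{regvar}
|E(\psi(t))|=|t|^{2j+o(1)},\qquad |E(\psi(at))|\le C|E(\psi(t))|\quad(0<a\le1)
\end{equation}
in $Q_\delta$.

\subsection{A Volterra equation}

\begin{lemma}\label{lemma_lewy}
If $\eps_-=1$, then $\psi$ extends holomorphically to a neighbourhood of $0$.
\end{lemma}

\begin{proof}
We will find a function $\eta$, holomorphic in $D$ and continuous on $\ol D$ near $0$, with $\eta=y$ on $\p D$. Then $\eta\circ\psi$ and $\psi-i\eta\circ\psi$ are real on the real axis, and the lemma follows by reflection.

Regard $q$ and $f$ as holomorphic functions of $(s,\zeta)\in\mC^2$, the real plane being $\zeta=\bar s$. Let $\omega(s,\zeta;z)$ be the Riemann function, obtained by Picard iteration from $\omega=1-\frac14\int_z^s\int_0^\zeta q\omega$. It is holomorphic near $0\in\mC^3$, and
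\[
4\omega_{s\zeta}+q\omega=0,\qquad\omega(z,\zeta;z)=1 .
\]
A subscript $z$ will always mean the derivative in the last argument. Put
\[
P(s,\zeta;z)=\frac14\int_s^\zeta f(s,\zeta')\,\omega(s,\zeta';z)\,d\zeta' .
\]
If $(\Delta+q)w=f$, then for fixed $z$ the form $(w\omega_s+P)\,ds+\omega\,\db w\,d\bar s$, evaluated at $\zeta=\bar s$, is closed. Define
\[
A_w(z)=\int_0^z\bigl[(w\omega_s+P)\,ds+\omega\,\db w\,d\bar s\bigr]-w(z).
\]
Since $\omega(z,\bar z;z)=1$, we have $\db A_w=0$. Differentiating,
\begin{multline}\label{Aprime}
A_w'(z)=w\,\omega_s(z,\bar z;z)+P(z,\bar z;z)-\p w\\
+\int_0^z\bigl[(w\omega_{sz}+P_z)\,ds+\omega_z\,\db w\,d\bar s\bigr].
\end{multline}
We take $w=u$ in $D$ and write $A=A_u$. Then $A'$ is holomorphic in $D$ and continuous on $\ol D$.

We need the size of $A'$. The function $A_U$ is holomorphic in a full neighbourhood of $0$ and vanishes on the real axis, so $A_U\equiv0$. Subtracting the two versions of \eqref{Aprime} gives
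\[
A'=\p W-W\omega_s-\int_0^z\bigl[W\omega_{sz}\,ds+\omega_z\,\db W\,d\bar s\bigr].
\]
If $d=1$, then $A'=o(|z|^{M+1})$ by \eqref{Wsmall}. If $d=2$, then $|G|\le C|G(z)|$ along the path of integration, by \eqref{regvar}. Thus $|W|\le C|z||G|$ and $\p W=G(1+O(|z|))$, and it follows that $A'=G(1+O(|z|))$.

Next write $P(s,s-2i\eta;z)=\eta^dP_1(s,\eta;z)$. The holomorphic functions $P_1$ and $(P_1)_z$ are $O((|s|+|\eta|)^M)$, and $P_1(z,0;z)=c_0z^M+O(z^{M+1})$. Consider the equation
\begin{equation}\label{volterra}
\eta(z)^dP_1(z,\eta(z);z)+\int_0^z\eta(s)^d\,(P_1)_z(s,\eta(s);z)\,ds-A'(z)=0 .
\end{equation}
Since $u$ and $\nabla u$ vanish on $\p D$, formula \eqref{Aprime} says that $\eta=y$ solves \eqref{volterra} on $\p D$.

If $d=1$, put $e(z)=z$ and $\xi_0=0$. If $d=2$, put $e=(A'/c_0z^M)^{1/2}$, with the branch for which $e/E^{1/2}\to1$, and $\xi_0=1$. In the latter case $e=o(|z|)$. In both cases $e$ is holomorphic in $D$, continuous and nonzero on $\psi(Q_\delta)$, and $|e(s)|\le C|e(z)|$ along the path from $0$ to $z$. Moreover $y/e\to\xi_0$ along $\p D$. For $d=2$ this is where we use $\eps_-=1$.

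Substitute $\eta=e\xi$ in \eqref{volterra} and divide by $c_0z^Me^d$. This gives an equation $\mathcal T(\xi)=0$, which we consider on the ball $\norm{\xi-\xi_0}_\infty\le\varrho$ in each of two spaces:
\begin{itemize}
\item bounded continuous functions on $\psi(Q_\delta)$, holomorphic inside;
\item bounded continuous functions on $\psi(Q_\delta\cap\mR)$.
\end{itemize}
As $\delta\to0$, the integral term of $\mathcal T$ has size and Lipschitz constant $o(1)$. The first term has $\xi$-derivative $d+O(\varrho)+o(1)$. Finally $\mathcal T(\xi_0)=o(1)$. If we fix $\varrho$ small and then $\delta$ small, $\xi\mapsto\xi-\mathcal T(\xi)/d$ is a contraction of the ball in both spaces. The fixed point in the first space restricts to the unique fixed point in the second, which is $y/e$. Thus $\eta=e\xi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_analytic}]
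At points of $\p D\setminus\{0\}$ near $0$ we have $f=y^{d-1}f_1\neq0$. Lemma \ref{lemma_lewy} applies at each of these points, with $m=0$ and $d=1$, and $\psi'\neq0$ there by Lemma \ref{lemma_c1}. So the two arcs are regular and analytic. We have already seen that they are $C^1$ up to $0$.

If $\nu=2$, we are in case (a). If $\nu=1$ and $\eps_-=1$, then $\psi$ is holomorphic at $0$ with a simple zero, so $\p D$ is a regular analytic arc. Finally let $\nu=1$ and $\eps_-=-1$, so that $d=2$. For real $t$, \eqref{factor} and \eqref{regvar} show that the real number $Y(\psi(t))$ equals $\pm t^j|t|^{o(1)}$, with a fixed sign. By \eqref{signs}, $y=\pm t^{j-1}|t|^{1+o(1)}$ on $\p D$, while $x=t|t|^{o(1)}$. This is \eqref{typeb}.
\end{proof}

\section{A singular non-scattering obstacle}\label{sec_example}

We now prove Theorem \ref{thm3}. Let $v$ be the wave \eqref{wave}. For part (i) it is enough to find $\kappa$, a $C^1$ domain $D$ and $w\in C^1(\ol D)$ with
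\begin{equation}\label{goal}
(\Delta+\kappa^2)w=0\ \text{ in }D,\qquad w=v,\quad\nabla w=\nabla v\ \text{ on }\p D .
\end{equation}
Then $(w-v)\chi_D$ is a compactly supported solution of \eqref{scattered}.

We write $\mu=k^2\eps^2/4$ and $\kappa=\kappa_0+s\eps^2$, where $s\in[-1,1]$ is unknown. For $\eps=0$, problem \eqref{goal} is solved by the unit disc $\mD$ and $w=c_*J_0(\kappa_0r)$, where $c_*\kappa_0J_1(\kappa_0)=kJ_1(k)\ne0$. We will use the theorem of Siegel \cite{Siegel} (see \cite[Section 15.28]{Watson}) that $J_l(\kappa_0)\neq0$ for all integers $l\geq1$. All domains and all solutions of Helmholtz equations below are symmetric with respect to both coordinate axes.

\subsection{The nodal curve}

Near the unit circle, the zero set of $v$ is an analytic curve bounding a domain $\Omega_\eps$. Let $\Phi_\eps:\mD\to\Omega_\eps$ be the conformal map with $\Phi_\eps(0)=0$ and $\Phi_\eps'(0)>0$, and put $\rho=-\log|\Phi_\eps^{-1}|$. By Schauder estimates for the Green function $\rho$, the map $\Phi_\eps$ tends to the identity in $C^\infty(\ol\mD)$ as $\eps\to0$.

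Let $\tilde w$ solve $(\Delta+\kappa^2)\tilde w=0$ with the same Cauchy data as $v$ on $\p\Omega_\eps$. By the Cauchy--Kovalevskaya theorem, $\tilde w$ exists in a fixed annulus around the unit circle and is jointly analytic in $(x,y,\mu,\kappa)$. The function $U=\tilde w-v$ has zero Cauchy data and satisfies $(\Delta+\kappa^2)U=(k^2-\kappa^2)v$. Hence $U/v^3$ is jointly analytic and nonvanishing, if the annulus is thin enough.

Let $p$ be the radial solution of $(\Delta+\kappa^2)p=0$ with $p=1$ and $\p_rp=0$ on the unit circle. In the part of a fixed thin annulus that lies in $\ol\Omega_\eps$ we have
\begin{equation}\label{bdef}
\p(U/p)=\rho^2b,
\end{equation}
where $b$ is smooth and nonvanishing, and converges smoothly as $\eps\to0$. For $\eps=0$ one has $U=\frac16(k^2-\kappa_0^2)kJ_1(k)\rho^3+O(\rho^4)$. So in the limit
\[
b=b_0\bar z\ \text{ on }S^1,\qquad b_0=\tfrac14(\kappa_0^2-k^2)kJ_1(k)\neq0 .
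\]

If $W=\tilde w-w$, then \eqref{goal} requires $\p(W/p)/b=\rho^2$ on $\p D$. We will first make the left hand side real on the boundary of a trial domain. Its square root then defines a new trial domain.

\subsection{Trial domains}

Let $\beta=3/4$ and $S(t)=(t-t^{-1})/2i$, so that $S(e^{i\theta})=\sin\theta$. On the unit circle, or on an annulus $1-\delta\le|t|\le1$, let $\mathcal C$ be the space of functions $F\in C^\beta$ with $SF\in C^{1,\beta}$. Equivalently, $F\in C^\beta$ and $|S|\nabla F$ extends to a $C^\beta$ function vanishing at $\pm1$. This space is an algebra, it is stable under composition with smooth functions, and its elements satisfy $|\nabla F|\le C|S|^{-1/4}$.

Let $\mathcal K$ be the set of real functions $g$ with
\[
g(-\theta)=-g(\theta)=g(\theta+\pi),\qquad\norm{g-\sin}_{C^1}\le\tfrac1{10},\qquad\norm{g'}_{\mathcal C}\le M_0 .
\]
The constant $M_0\geq\norm{\cos}_{\mathcal C}$ will be fixed later, and $\eps$ is always small depending on $M_0$. The set $\mathcal K$ is convex and compact in $C^1$, and each $g\in\mathcal K$ has the same sign as $\sin\theta$. Let $h$ be holomorphic in $\mD$, with $\re h(e^{i\theta})=|g(\theta)|$ and $h(0)$ real. Define
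\[
\psi_0(t)=te^{-\eps h(t)},\qquad\psi=\Phi_\eps\circ\psi_0,\qquad D=\psi(\mD).
\]
Then
\begin{equation}\label{rhog}
\rho(\psi(e^{i\theta}))=\eps|g(\theta)| .
\end{equation}

\begin{lemma}\label{lemma_trial}
The map $\psi$ is a conformal map onto a strictly convex $C^1$ domain, and \eqref{loggraph} holds at $\psi(\pm1)$. As $\eps\to0$, $\psi$ tends to the identity in $W^{1,8}(\mD)$, uniformly in $g$. Near the unit circle $\psi\in\mathcal C$ and
\begin{equation}\label{psiprime}
\psi'=F_1+F_2\log(1-t^2),\qquad F_1,F_2\in\mathcal C,
\end{equation}
with bounds independent of $M_0$.
\end{lemma}

\begin{proof}
On the circle $\im(th')=-|g|'$, which jumps by $-2g'(0)$ at $\theta=0$ and $\theta=\pi$. The $\pi$-periodic function $\im\log(1-t^2)$ equals $\theta-\pi/2$ on $(0,\pi)$. If we write
\[
th'=\frac{2g'(0)}\pi\log(1-t^2)+h_1,
\]
the jumps cancel and $\im h_1\in\mathcal C$ on the circle. Privalov's theorem, applied to $h_1$ and $Sh_1$, gives $\norm{h_1}_{\mathcal C}\le CM_0$. Since $\eps M_0$ is small, this proves \eqref{psiprime}, the bound for $\psi$ in $\mathcal C$, and the convergence in $W^{1,8}$.

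Write $t\psi_0'/\psi_0=1-\eps th'=\Lambda=\Lambda_1+i\Lambda_2$. Then $\Lambda_1\geq1/2$ and $\Lambda_2=O(\eps)$, and $\Lambda_1\to\infty$ at $t=\pm1$. So $\psi_0$ is starlike and injective on $\ol\mD$. The function $\arg\Lambda$ is continuous, so the boundary curve is $C^1$. As $\theta\to0$,
\[
-\log|\psi_0(e^{i\theta})|\sim\eps g'(0)|\theta|,\qquad
\arg\psi_0(e^{i\theta})=\int_0^\theta\Lambda_1\sim\frac{2\eps g'(0)}\pi\,\theta\log\frac1{|\theta|}.
\]
This gives \eqref{loggraph} for $\psi_0(\mD)$, and the smooth conformal map $\Phi_\eps$ preserves that asymptotic form.

It remains to prove convexity. On the circle, with primes denoting $\theta$-derivatives and with constants depending on $M_0$,
\begin{gather*}
\Lambda_2=\eps|g|',\qquad\Lambda_2'=O(\eps|S|^{-1/4}),\\
\Lambda_1'=-\frac{2\eps g'(0)}\pi\cot\theta+O(\eps|S|^{-1/4}).
\end{gather*}
Near $0$ and $\pi$ we have $|g|'\cot\theta\geq1/(2|S|)$. Hence for some $c>0$ and all $\theta\notin\pi\mathbb Z$,
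\[
\Lambda_1\Lambda_2'-\Lambda_2\Lambda_1'\geq c\eps^2|S|^{-1}-C\eps\Lambda_1|S|^{-1/4}\geq-\tfrac18\Lambda_1^2-C'\eps^2 .
\]
Thus $(\arg\Lambda)'\geq-1/4$. The tangent of the curve $\psi_0(e^{i\theta})$ turns at the rate $\Lambda_1+(\arg\Lambda)'\geq\Lambda_1/2$, and its speed is at most $2\Lambda_1$. So its curvature is at least $1/4$ outside two points. The curvature remains positive under $\Phi_\eps$, which is close to the identity in $C^2$.
\end{proof}

\subsection{A linear problem}

For a function $F$ defined in $\ol D$ near $\p D$, put
\[
\mathcal E[F]=\frac{\p(F/p)}{b}\circ\psi .
\]

\begin{lemma}\label{lemma_linear}
For $(g,s)\in\mathcal K\times[-1,1]$ there is a real solution $w\in C^1(\ol D)$ of $(\Delta+\kappa^2)w=0$ such that, with $W=\tilde w-w$, the function $E=\eps^{-2}\mathcal E[W]$ is real on $S^1$ and $E(\pm1)=0$. On a fixed annulus $1-\delta\le|t|\le1$, $E$ is bounded in $W^{1,8}$ independently of $M_0$. As $\eps\to0$,
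\begin{equation}\label{limits}
E(e^{i\theta})=\sin^2\theta+o(1),\qquad\eps^{-2}W(\psi(1))=s\,c_*J_1(\kappa_0)+o(1),
\end{equation}
uniformly in $\theta$, $g$ and $s$. For fixed $\eps$, both $E\in W^{1,8}$ and $W(\psi(1))$ depend continuously on $(g,s)\in C^1\times\mR$.
\end{lemma}

\begin{proof}
Put $Z=\tilde w-c_*J_0(\kappa r)$ and $w=c_*J_0(\kappa r)+w_1$, so that $W=Z-w_1$. We need a solution $w_1$ for which $\im\mathcal E[w_1]|_{S^1}$ and $\mathcal E[w_1](1)$ agree with the same quantities for $Z$. We transfer this problem to $\mD$, with unknowns $\hat w=w_1\circ\psi$ and $G=(\p w_1)\circ\psi$.

The Helmholtz decomposition in $L^8(\mD)$ gives a bounded real linear operator $\mathcal J:L^8(\mD;\mC)\to W^{1,8}(\mD;\mR)$ that respects the symmetries, such that $\mathcal J(\p F)-F$ is constant for real $F$. Consider pairs $(c,G)\in\mR\times W^{1,8}(\mD)$ with $G(-t)=-G(t)$ and $G(\bar t)=\ol{G(t)}$. Put
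\[
\hat w=c+\mathcal J(\psi'G),\qquad\mathcal E=\frac{G-\hat w\,(\p p/p)\circ\psi}{(pb)\circ\psi},
\]
the latter near the circle, and
\[
\mathcal L(c,G)=\bigl(\db G+\tfrac14\kappa^2\ol{\psi'}\,\hat w,\ \ \im\mathcal E|_{S^1},\ \ \mathcal E(1)\bigr).
\]
The target is the subspace of $L^8(\mD)\times W^{7/8,8}(S^1)\times\mR$ in which the first component is even and commutes with conjugation, and the second is real, odd and $\pi$-periodic in $\theta$.

If the first component vanishes, then $\db(\psi'G)$ is real. So $\psi'G$ is the $\p$-derivative of a real function, and therefore $\psi'G=\p\hat w$. In that case $w_1=\hat w\circ\psi^{-1}$ belongs to $C^1(\ol D)$ and solves $(\Delta+\kappa^2)w_1=0$, and $\mathcal E=\mathcal E[w_1]$.

By Lemma \ref{lemma_trial}, $\mathcal L$ converges in operator norm, uniformly in $(g,s)$, to
\[
\mathcal L_0(c,G)=\bigl(\db G+\tfrac14\kappa_0^2(c+\mathcal JG),\ \ b_0^{-1}\im(tG)|_{S^1},\ \ b_0^{-1}G(1)\bigr).
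\]
The Cauchy transform and the Schwarz formula show that the map $G\mapsto(\db G,\im(tG)|_{S^1})$ is an isomorphism between the symmetric spaces. Hence $\mathcal L_0$ is a compact perturbation of an isomorphism. An element of its kernel gives a solution of $(\Delta+\kappa_0^2)w_1=0$ in $\mD$ which is constant on $S^1$, with $\p_rw_1(1)=0$. By Siegel's theorem $w_1$ is a multiple of $J_0(\kappa_0r)$, and then $w_1=0$. So $\mathcal L_0$ is invertible, and so is $\mathcal L$ for small $\eps$. This defines $w_1$.

If $g_n\to g$ in $\mathcal K$, then $|g_n|'\to|g|'$ in $L^\infty$. By the M.~Riesz theorem the corresponding maps $\psi$ converge in $W^{1,8}$. This gives the continuous dependence.

Finally we compute the limit. Since $Z=0$ at $(\mu,\kappa)=(0,\kappa_0)$, the function $\eps^{-2}Z$ converges smoothly to $\frac14k^2\p_\mu Z+s\p_\kappa Z$. Since $U$ is divisible by $v^3$, this limit has the same Cauchy data on $S^1$ as
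\[
\tfrac14k^2J_2(kr)\cos2\theta+s\,c_*rJ_1(\kappa_0r).
\]
Hence $E$ converges in $W^{1,8}$ to a limit independent of $g$, which proves the bound. The limit $W_0$ of $\eps^{-2}W\circ\psi$ is constant on $S^1$, and $\p_rW_0(1)=0$. The limit of $\eps^{-2}\hat w$ must then be
\[
aJ_0(\kappa_0r)+\tfrac14k^2\frac{J_2(k)}{J_2(\kappa_0)}J_2(\kappa_0r)\cos2\theta
\]
for some $a\in\mR$. Thus $W_0=s\,c_*J_1(\kappa_0)$ on $S^1$. At a positive zero $x$ of $J_0$, the recurrence relations give $J_2(x)=2J_1(x)/x$ and $xJ_2'(x)/J_2(x)=x^2/2-2$. The coefficient of $\cos2\theta$ in $\p_rW_0|_{S^1}$ is therefore
\[
\tfrac14k^2J_2(k)\cdot\tfrac12(k^2-\kappa_0^2)=-b_0 .
\]
So $\p_rW_0=b_0(1-\cos2\theta)$ on $S^1$, and $E\to\p_rW_0/2b_0=\sin^2\theta$ there.
\end{proof}

\subsection{The fixed point}

We next take the square root of $E$. The important point is that this loses no regularity.

\begin{lemma}\label{lemma_root}
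If $M_0$ is large enough and $\eps$ is then small enough, for every $(g,s)\in\mathcal K\times[-1,1]$ there is $\tilde g\in\mathcal K$ with $E(e^{i\theta})=\tilde g(\theta)^2$.
\end{lemma}

\begin{proof}
All bounds and annuli in this proof are independent of $M_0$. The computation \eqref{Geq} gives
\[
\db E=\ol{\psi'}\,\bigl((a_1\circ\psi)E+(a_2\circ\psi)\ol E\bigr),
\]
where $a_1,a_2$ are smooth with uniform bounds. Extend $E$ across the circle by reflection. Then $E$ is invariant under the three operations that send $F$ to
\[
F(-t),\qquad\ol{F(\bar t)},\qquad\ol{F(1/\bar t)} .
\]
The function $\db E/E$, defined to be zero where $E=0$, is bounded in $L^8$. Take its Cauchy transform and average over the finite group generated by these operations. This gives an invariant function $\sigma$, bounded in $W^{1,8}$, such that $R=e^{-\sigma}E$ is holomorphic. By invariance $R(1/t)=R(t)$, so the zeros of $R$ at $\pm1$ are at least double. Consequently $T=E/S^2=e^\sigma R/S^2$ is bounded in $W^{1,8}\subset C^\beta$ on a smaller annulus.

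By \eqref{limits} and equicontinuity, $T\to1$ uniformly on $S^1$, and $|T-1|<1/2$ on a fixed thin annulus. There we put $Y=ST^{1/2}$, and we define $\tilde g(\theta)=Y(e^{i\theta})$. This function is real, has the required symmetries, and tends to $\sin\theta$ uniformly. For $|t|\le1$ we have
\begin{equation}\label{rooteq}
\db Y=\tfrac12\ol{\psi'}\,\Bigl((a_1\circ\psi)\,T^{1/2}\,S+(a_2\circ\psi)\,\frac{\ol T}{T^{1/2}}\,\frac{\ol S^{\,2}}{S}\Bigr).
\end{equation}
The functions $S$ and $\ol S^{\,2}/S$, and their products with $\ol{\log(1-t^2)}$, belong to $\mathcal C$. By \eqref{psiprime}, the right hand side of \eqref{rooteq} is thus bounded in $C^\beta$. Since $Y$ is real on $S^1$, the Schauder estimate for $\db$ with this boundary condition \cite{Vekua} shows that $Y$ is bounded in $C^{1,\beta}$ on a thinner annulus. This means that $T^{1/2}$ is bounded in $\mathcal C$.

The right hand side of \eqref{rooteq} is now bounded in $\mathcal C$, so $\db(SY)=S\,\db Y$ is bounded in $C^{1,\beta}$. Since $SY$ is real on $S^1$, it is bounded in $C^{2,\beta}$ near the circle. Hence $\norm{\tilde g'}_{\mathcal C}\le C_0$, with $C_0$ independent of $M_0$. We take $M_0\geq C_0$. By interpolation $\tilde g\to\sin$ in $C^1$, so $\tilde g\in\mathcal K$ for small $\eps$.
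\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put
\[
\tilde s=s-\frac{W(\psi(1))}{\eps^2c_*J_1(\kappa_0)} .
\]
By \eqref{limits} and Lemma \ref{lemma_root}, the map $(g,s)\mapsto(\tilde g,\tilde s)$ sends the compact convex set $\mathcal K\times[-1,1]\subset C^1\times\mR$ into itself. It is continuous, because $\tilde g=\operatorname{sgn}(\sin\theta)\sqrt E$ and uniform convergence in $\mathcal K$ implies convergence in $C^1$. By Schauder's theorem it has a fixed point.

At the fixed point, \eqref{rhog} and \eqref{bdef} give
\[
\p(W/p)=\eps^2g^2b=\rho^2b=\p(U/p)\quad\text{on }\p D .
\]
So the real function $(W-U)/p=(v-w)/p$ has zero gradient on the $C^1$ curve $\p D$, and it is constant along this curve. At $\psi(1)$ we have $W=0$ because $\tilde s=s$, and $U=0$ because $\rho=0$. The constant is therefore zero, and \eqref{goal} holds. This proves (i).

By Lemma \ref{lemma_trial}, $D$ is strictly convex and $C^1$, and \eqref{loggraph} holds at $\psi(\pm1)$. At all other boundary points $\rho>0$, so $v\neq0$. By Theorem \ref{thm2} the boundary is real analytic there.
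\end{proof}

\end{document}
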